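# FREQUENCY DOMAIN EMPIRICAL LIKELIHOOD FOR GENERAL SPECTRAL MEANS UNDER NONLINEAR AND LONG-RANGE DEPENDENCE

Claude

*Autonomous unpublished manuscript*

Empirical likelihood based on the periodogram is known to have chi-square limits in two separate settings. One allows long-range dependence but is essentially confined to ratio parameters of linear processes. The other allows general spectral means and nonlinear processes but requires weak dependence. We construct a likelihood ratio whose chi-square limit holds for general spectral means of linear or nonlinear processes, with either short or long memory. Four moments suffice, the spectral density may have several poles, and the data blocks need only grow in number and in length. We also find the limit of the original Nordman–Lahiri ratio in this class. For linear processes with regular coefficients, such as FARIMA, we show that two moments suffice for the original ratio and that its chi-square limit persists at the boundary of the memory range.

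**1. Introduction.** This paper extends Wilks' theorem for frequency domain empirical likelihood (FDEL) to arbitrary spectral means of nonlinear, strongly dependent time series. The basic setting is a stationary series $\{X_t\}$ whose spectral density satisfies

$$f(\lambda)\le C|\lambda|^{-\alpha},\qquad \lambda\in\Pi=[-\pi,\pi],\tag{1}$$

for some $\alpha\in[0,1)$. This bound accommodates short-range dependence (SRD, $\alpha=0$) and long-range dependence (LRD, $\alpha>0$). Poles away from the origin will also be allowed.

Building on Owen [20] and Monti [16], Nordman and Lahiri [18] proved that empirical likelihood (EL) ratios formed from periodogram ordinates have chi-square limits under both SRD and LRD. Their Theorem 1 has three main restrictions. The process must be linear, with i.i.d. innovations having eight moments. The spectral mean of the estimating function must vanish, unless the fourth innovation cumulant does. Finally, the estimating function must be $O(|\lambda|^\beta)$ with $\alpha-\beta<1/2$.

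Later work on FDEL under LRD has kept the linear structure [6, 25]. Non-pivotal limits were obtained for non-Gaussian vector series in [19] and for stable linear processes in [1]. The closest result to ours is that of Yu, Kaiser and Nordman [26], who combine periodograms of data blocks with blockwise EL [12]. They obtain chi-square limits for general spectral means and nonlinear processes, but under weak dependence, as is also assumed for the hybrid bootstrap of [15]. For LRD models with dependent innovations, central limit theorems and self-normalized intervals are available for particular parametric estimators [3, 22].

One difficulty in blocking under LRD is that the periodogram of a block has a bias governed by the block length, and this bias can decay slowly. We use instead the cross-periodogram between each block and the whole series. These add up exactly to the full periodogram, so blocking enters only the implicit variance estimate. Our results are as follows.

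- Theorem 1 gives a chi-square limit for the resulting ratio. It allows a nonzero spectral mean, nonlinearity and LRD simultaneously, under four moments.
- Theorem 2 gives the limit of the original ratios of [18] in the same class, and contains all three parts of their Theorem 1.
- Theorem 3 treats the original ratios for linear processes with regular coefficients. It needs only finite variance and reaches the boundary $\alpha-\beta=1/2$.

Section 2 describes the estimating equations and Section 3 defines the ratios. Theorems 1 and 2 are stated in Section 4, and Theorem 3 in Section 5. Section 6 concludes and Section 7 contains the proofs.

**2. Spectral estimating equations.** Let $G_\theta:\Pi\to\mathbb R^r$ be even and let $\mathcal M_\theta\in\mathbb R^r$ be a known function of a parameter $\theta$. At the true value $\theta_0$, write $G=G_{\theta_0}$ and $\mathcal M=\mathcal M_{\theta_0}$, and suppose that

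$$\int_0^\pi G(\lambda)f(\lambda)\,d\lambda=\mathcal M.\tag{2}$$

2.1. *Examples.*

EXAMPLE 1 (Autocorrelations). For distinct positive lags $h_1,\dots,h_r$, take $G_\theta(\lambda)=(\cos h_1\lambda,\dots,\cos h_r\lambda)'-\theta$ and $\mathcal M_\theta=0$.

EXAMPLE 2 (Unnormalized spectral means). The choices $G(\lambda)=2\cos h\lambda$ and $G(\lambda)=1\{|\lambda|\le x\}$, with $\mathcal M_\theta=\theta$, give autocovariances and the spectral distribution function. Theorem 1 covers both when $\alpha<1/2$.

EXAMPLE 3 (Whittle estimation). For a model $f_\theta=\sigma^2k_\vartheta$, the Whittle equations use $G_\theta=(f_\theta^{-1},\partial f_\theta^{-1}/\partial\vartheta')'$ and $\mathcal M_\theta=(\pi,0,\dots,0)'$. As shown in [18], their joint confidence regions for $(\sigma^2,\vartheta)$ require a zero fourth cumulant. Theorem 1 removes this requirement. It applies to FARIMA models with any $0<d<1/2$, including those driven by GARCH-type noise.

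**3. Definition of the empirical likelihood ratios.** For $y_1,\dots,y_k\in\mathbb R^r$, let

$$R(\{y_i\})=\sup\Big\{\prod_{i=1}^k kp_i:\ p_i\ge0,\ \sum_ip_i=1,\ \sum_ip_iy_i=0\Big\},\tag{3}$$

with $\sup\varnothing=0$. Put $\lambda_j=2\pi j/n$, $N=\lfloor(n-1)/2\rfloor$, $d_n(\lambda)=\sum_{t=1}^n(X_t-\bar X_n)e^{-\imath t\lambda}$ and $I_n=|d_n|^2/(2\pi n)$. The two statistics of [18] are

$$\begin{aligned}\ell_n(\theta)&=-4\log R\big(\{\pi G_\theta(\lambda_j)I_n(\lambda_j)-\mathcal M_\theta\}_{j=1}^N\big),\\ \ell_{n,\mathcal F}(\theta)&=-2\log R\big(\{G_\theta(\lambda_j)[I_n(\lambda_j)-f_\theta(\lambda_j)]\}_{j=1}^N\big).\end{aligned}\tag{4}$$

The second uses a model $\mathcal F=\{f_\theta\}$ for the density.

3.1. *A formulation based on cross-periodograms.* Divide $\{1,\dots,n\}$ into consecutive blocks $B_1,\dots,B_m$ of sizes $n_k\in\{\lfloor n/m\rfloor,\lceil n/m\rceil\}$. Let $d_{n,k}(\lambda)=\sum_{t\in B_k}(X_t-\bar X_n)e^{-\imath t\lambda}$ and define

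$$\begin{aligned}S_k(\theta)&=\frac1n\sum_{j=1}^NG_\theta(\lambda_j)\operatorname{Re}\{d_{n,k}(\lambda_j)\overline{d_n(\lambda_j)}\}-n_k\mathcal M_\theta,\\ \ell_{n,m}(\theta)&=-2\log R(\{S_k(\theta)\}_{k=1}^m).\end{aligned}\tag{5}$$

Write $S_k=S_k(\theta_0)$. Since $\sum_kd_{n,k}=d_n$,

$$\sum_{k=1}^mS_k=n(J_n-\mathcal M),\qquad J_n=\frac{2\pi}n\sum_{j=1}^NG(\lambda_j)I_n(\lambda_j).\tag{6}$$

Equivalently, $\ell_{n,m}$ is the blockwise EL of [12] applied to the product of the centered series and its circularly filtered version; see (15). The Fourier transform of this product series is essentially the orthogonal sample that Subba Rao [23] introduced for variance estimation under SRD.

**4. Main result: distribution of the empirical likelihood ratios.**

4.1. *Assumptions.* We regard $\Pi$ as a circle, so that $|\lambda-\omega|$ denotes circular distance.

Call a centered, strictly stationary sequence $\{u_t\}$ *regular* if it has two properties. First, $\mathrm Eu_0^8<\infty$ and its cumulants of orders $2,\dots,8$ are absolutely summable. Second, any finite collection of the sums $n^{-1/2}\sum_{t=1}^n(u_tu_{t+h}-\mathrm Eu_0u_h)$ has a normal limit, possibly degenerate. Bounded, finitely dependent, centered stationary sequences are regular, and so are finite moving averages of regular sequences.

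ASSUMPTION A.1. The noise $\{u_t\}$ satisfies one of the following.

(a) $u_t=F((e_{t+k})_{k\in\mathbb Z})$ for i.i.d. $\{e_t\}$, with $\mathrm Eu_0=0$, $\mathrm Eu_0^4<\infty$ and
$$\Theta(u)\equiv\sum_{t\in\mathbb Z}\|u_t-u_t^{(0)}\|_4<\infty.$$
Here a superscript $(k)$ means that $e_k$ is replaced by an independent copy.

(b) $\{u_t\}$ is regular.

ASSUMPTION A.2. $X_t=\mu+\sum_{k\in\mathbb Z}b_ku_{t-k}$, with real square-summable $b_k$. The function $b(\lambda)=\sum_kb_ke^{-\imath k\lambda}$ satisfies $|b|^2\le Cw$ a.e., where

$$w(\lambda)=\sum_{i=1}^q|\lambda-\omega_i|^{-\alpha_i},\qquad 0\le\alpha_i<1.\tag{7}$$

The $\omega_i$ are distinct, and the set of pairs $(\omega_i,\alpha_i)$ is invariant under $\omega\mapsto-\omega$.

ASSUMPTION A.3. $G$ is even and measurable. For each $i$, $\|G(\lambda)\|\le C|\lambda-\omega_i|^{\beta_i}$ on $\Pi$, where $\beta_i\ge0$ and $\alpha_i-\beta_i<1/2$. Moreover, for some $\gamma\in(1/2,1)$,

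$$\tau(\delta)\equiv\int_\Pi\Omega(\lambda,\delta)w(\lambda)\,d\lambda\le C\delta^\gamma,\qquad\delta>0,\tag{8}$$

where $\Omega(\lambda,\delta)=\sup\{\|G(x)-G(y)\|:|x-\lambda|<\delta,\ |y-\lambda|<\delta\}$.

Assumption A.1(a) is the physical dependence condition of Wu [24]. It holds for any centered i.i.d. noise with four moments, and for many GARCH, bilinear and threshold models; see [22]. Taking $b\equiv1$ gives nonlinear SRD series. No continuity is required of $f$.

The function $\tau$ is a weighted version of the averaged modulus of smoothness of [21]. For $w=|\lambda|^{-\alpha}$, each of the three smoothness conditions in Assumption A.3 of [18] implies (8):

1. If $G$ is Lipschitz of order greater than $1/2$, then (8) is immediate.
2. Suppose that $G$ is bounded and continuous, and $\|dG/d\lambda\|\le C|\lambda|^{\beta_*-1}$ with $0\le\beta_*<1$ and $2\alpha-\beta_*<1$. Splitting the integral at $|\lambda|=2\delta$ gives $\tau(\delta)=O(\delta^{\min(1,1+\beta_*-\alpha)}\log(1/\delta))$, and $\alpha-\beta_*<1/2$.
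3. If $G$ has bounded variation and $\alpha<1/2$, Fubini's theorem gives $\tau(\delta)=O(\delta^{1-\alpha})$.

These arguments apply componentwise. Thus Assumptions A.1–A.3 of [18] imply ours.

4.2. *Asymptotic distributions and confidence regions.* Let $W=\int_\Pi f^2GG'\,d\lambda$.

THEOREM 1. *Suppose that A.1–A.3 hold.*

(i) *The limit $V=\lim n\operatorname{Var}(J_n)$ exists, and $\sqrt n(J_n-\mathcal M)\xrightarrow{d}\mathcal N(0,V)$. If the $u_t$ are i.i.d. with variance $\sigma^2>0$ and fourth cumulant $\kappa_4$, then*

$$V=\pi W+\kappa_4\sigma^{-4}\mathcal M\mathcal M'.\tag{9}$$

(ii) *If $V$ is positive definite, $m\to\infty$ and $m/n\to0$, then*

$$\ell_{n,m}(\theta_0)=n(J_n-\mathcal M)'V^{-1}(J_n-\mathcal M)+o_p(1)\xrightarrow{d}\chi^2_r.$$

Part (ii) is the main result. It shows that $\{\theta:\ell_{n,m}(\theta)\le\chi^2_{r,1-a}\}$ has limiting coverage $1-a$, and that the choice of $m$ requires no knowledge of the memory exponents. At $\theta_0$ the statistic is equivalent to the full-sample Wald statistic with $V$ known. For i.i.d. noise, part (i) is essentially known [8, 18].

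REMARK 1. For i.i.d. noise, $V$ is positive definite whenever $W$ is and $u_0^2$ is not a.s. constant. Indeed, $(v'\mathcal M)^2\le(\pi/2)v'Wv$ by the Cauchy–Schwarz inequality, while $\kappa_4\sigma^{-4}>-2$.

THEOREM 2. *Suppose that A.1–A.3 hold and that $W$ is positive definite. Let $Z\sim\mathcal N(0,V)$.*

(i) *If $\mathcal M=0$, then $\ell_n(\theta_0)\xrightarrow{d}Z'(\pi W)^{-1}Z$.*

(ii) *Suppose that $w=|\lambda|^{-\alpha}$, that $f=f_{\theta_0}$ is continuous on $(0,\pi]$, and that*

$$\frac{2\pi}n\sum_{j=1}^NG(\lambda_j)f(\lambda_j)=\mathcal M+o(n^{-1/2}).\tag{10}$$

*Then $\ell_{n,\mathcal F}(\theta_0)\xrightarrow{d}Z'(\pi W)^{-1}Z$, for any value of $\mathcal M$.*

(iii) *This limit is $\chi^2_r$ if and only if $V=\pi W$. For i.i.d. noise, that occurs exactly when $\mathcal M=0$ or $\kappa_4=0$.*

REMARK 2. Condition (10) follows from the smoothness part of Assumption A.5 of [18]; see the proof of their Lemma 6. Hence Theorem 2 contains their Theorem 1, with four moments in place of eight and without their convex hull assumption.

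**5. Extensions to finite variance and to the boundary of the memory range.** For linear processes with regular coefficients, the original ratios need only the two moments that define $f$.

ASSUMPTION B.1. $X_t=\mu+\sum_kb_k\varepsilon_{t-k}$, where $\sum_k b_k^2<\infty$ and the $\varepsilon_t$ are i.i.d. with mean zero and variance $\sigma^2\in(0,\infty)$. For $\lambda\in(0,\pi)$ the series below converge and $b(\lambda)\ne0$. For some $\rho\in(1/2,1)$ and all $K\ge0$,

$$\Big|\sum_{k\ge K}b_ke^{-\imath k\lambda}\Big|+\Big|\sum_{k\le-K}b_ke^{-\imath k\lambda}\Big|\le C|b(\lambda)|(1+K\lambda)^{-\rho}.\tag{11}$$

Under B.1 we take $f=\sigma^2|b|^2/(2\pi)$. Put
$$W_n=\sum_{j=1}^Nf^2(\lambda_j)G(\lambda_j)G(\lambda_j)',\qquad a_j=W_n^{-1/2}G(\lambda_j)f(\lambda_j).$$

THEOREM 3. *Suppose that B.1 holds, $\mathcal M=0$ and $W_n$ is nonsingular for large $n$. If $\max_j\|a_j\|\to0$ and $\sum_ja_j\to a_*\in\mathbb R^r$, then $\ell_n(\theta_0)$ converges in distribution to the noncentral law $\chi^2_r(\|a_*\|^2)$. If also $f=f_{\theta_0}$, then $\ell_{n,\mathcal F}(\theta_0)\xrightarrow{d}\chi^2_r$.*

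COROLLARY 1. *Let $\{X_t\}$ be a FARIMA process with $0\le d<1/2$, whose autoregressive and moving average polynomials have no zeros on the unit circle. Let the innovations be centered and i.i.d. with finite positive variance. Then $\ell_n(\theta_0)\xrightarrow{d}\chi^2_r$ in each of the following cases:*

(i) *$\mathcal M=0$, $W$ is positive definite, and A.3 holds with $w=|\lambda|^{-2d}$;*

(ii) *$G$ is the autocorrelation function of Example 1 and $0\le d\le1/4$.*

At $d=1/4$ we have $\alpha-\beta=1/2$ and $W$ is infinite. Sample autocorrelations then converge at the rate $(n/\log n)^{1/2}$ [10], and the statistic $\ell_n$ adjusts to this rate without modification.

The condition $\max_j\|a_j\|\to0$ is the one under which Giraitis and Koul [7] prove a central limit theorem for weighted periodogram sums, assuming four moments. That second moments can suffice for sample autocorrelations is classical [9]. Theorem 3 requires in addition a law of large numbers for squared periodogram ordinates, whose means may be infinite.

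**6. Conclusions.** Cross-periodograms give a single chi-square calibration for spectral means, whether or not the parameter is a ratio, the process is linear, or the memory is short. The price is a choice of $m$, which the original ratios avoid when $V=\pi W$.

Several cases remain open. The boundary $\alpha-\beta=1/2$ is treated only under B.1, and nothing is claimed beyond it. We have not studied maximum EL estimation or the optimal choice of $m$. Our statistic differs from that of [26], and we do not claim that A.1 includes every weakly dependent process covered there.

**7. Proofs.** All the statistics are location invariant, so we set $\mu=0$. Constants $C$ do not depend on $n$, $m$ or frequency indices. Expressions linear in $G$ are bounded one component at a time. We write $\|\cdot\|_F$ and $\|\cdot\|_{op}$ for the Frobenius and operator norms, and $\preceq$ for the positive semidefinite order. Sums over $j$ without limits run over all residues modulo $n$, except in the proofs of Theorem 3 and Corollary 1, where they run from $1$ to $N$.

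Let $H_k(x)=\sum_{t=1}^ke^{-\imath tx}$, so that $|H_k(x)|\le\min(k,\pi/|x|)$, and let $K_n=|H_n|^2/(2\pi n)$. Let $w_j$ be the average of $w$ over the cell $\Lambda_j=[\lambda_j-\pi/n,\lambda_j+\pi/n)$.

Each term of (7), and hence $w$ itself, satisfies Muckenhoupt's $A_1$ condition:

$$|A|^{-1}\int_Aw\le C\operatorname*{ess\,inf}_Aw\qquad\text{for every arc }A.\tag{12}$$

The kernels $|H_k|$ and $|H_k|^2$ have symmetric decreasing majorants, which are mixtures of indicators of centered arcs. So (12) gives, for $k\le n$,

$$\begin{gathered}K_k*w\le Cw\ \text{ a.e.},\qquad(K_n*w)(\lambda_j)\le Cw_j,\\(|H_n|*w)(\lambda_j)\le Cw_j\log n,\qquad\sum_l|H_k(\lambda_j-\lambda_l)|^2w_l\le Cknw_j.\end{gathered}\tag{13}$$

Put $\nu=\max\{0,\max_i(\alpha_i-\beta_i)\}<1/2$. By A.3, $\|G\|w\in L^2$ and $\|G(\lambda_j)\|w_j\le C\sum_i(|\lambda_j-\omega_i|+1/n)^{-\nu}$. Hence, for any set $\mathcal J$ of residues,

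$$\max_j\|G(\lambda_j)\|w_j\le Cn^\nu,\qquad\frac1n\sum_{j\in\mathcal J}\|G(\lambda_j)\|^2w_j^2\le C(|\mathcal J|/n)^{1-2\nu}.\tag{14}$$

Since $w$ is bounded below, (8) also implies that $G$ is a.e. continuous.

For an even real sequence $(g_j)$, let $\Phi_g$ be the symmetric circulant matrix with entries $n^{-1}\sum_jg_je^{\imath(t-s)\lambda_j}$. Its eigenvalues are the $g_j$. Let $G_j=G(\lambda_j)$, except that $G_j=0$ for $j=0$ and $j=n/2$. Let $P=\mathrm{Id}-\mathbf 1\mathbf 1'/n$, and let $E_k$ be the coordinate projection onto $B_k$. With $X=(X_1,\dots,X_n)'$,

$$S_k=Q_k(G;X,X)-n_k\mathcal M,\qquad Q_k(g;x,\tilde x)=\tfrac12x'PE_k\Phi_g\tilde x.\tag{15}$$

For a real filter $c\in\ell^2$ with transfer function $c(\lambda)$, let $T_c=(c_{t-s})_{1\le t\le n,\,s\in\mathbb Z}$ and $\Gamma_c=T_cT_c'$. We write $\|c\|$ for the $\ell^2$ norm.

Lemmas 1–3 are variance bounds. Lemma 4 uses them to reduce the problem to regular sequences, which are treated in Lemma 5. Lemma 6 controls the bias and Lemma 7 is the EL expansion. Lemma 1 and the finitely dependent approximation in Lemma 4 follow the approach of [13, 24].

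LEMMA 1. *If $u$ and $v$ satisfy A.1(a) with the same $\{e_t\}$, then*

$$\Big\|\sum_sc_su_s\Big\|_4\le C\Theta(u)\|c\|,\qquad\operatorname{Var}\Big(\sum_{s,t}A_{st}u_sv_t\Big)\le C\Theta(u)^2\Theta(v)^2\|A\|_F^2.$$

*If $u=v$ is regular, the same bounds hold with a finite constant in place of $\Theta$.*

PROOF. It suffices to consider finite sums. The quadratic forms used below are finite sums of products of linear forms, so the bounds pass to them by $L^4$ convergence.

For a function $\xi$ of $\{e_t\}$, the martingale differences along $\mathcal E_k=\sigma(e_i:i\le k)$ are $\mathrm E(\xi-\xi^{(k)}\mid\mathcal E_k)$. Burkholder's inequality gives
$$\|\xi-\mathrm E\xi\|_p^2\le C\sum_k\|\xi-\xi^{(k)}\|_p^2,\qquad p=2,4.$$
Put $\delta_u(t)=\|u_t-u_t^{(0)}\|_4$. For the linear form, $\|\xi-\xi^{(k)}\|_4\le\sum_s|c_s|\delta_u(s-k)$, and Young's inequality gives the first bound. For the quadratic form,

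$$\xi-\xi^{(k)}=\sum_s(u_s-u_s^{(k)})\sum_tA_{st}v_t+\sum_t(v_t-v_t^{(k)})\sum_sA_{st}u_s^{(k)}.$$

By the first bound, the $L^2$ norm of this is at most
$$C\Theta(v)\sum_s\delta_u(s-k)\|A_{s\cdot}\|+C\Theta(u)\sum_t\delta_v(t-k)\|A_{\cdot t}\|.$$
Young's inequality applies again.

For regular $u$, expand the fourth moments in cumulants. The covariance terms are controlled by the bounded spectral density. The fourth cumulant terms are controlled by summability, using $|c_ac_bc_sc_t|\le(c_a^4+c_b^4+c_s^4+c_t^4)/4$ and $|A_{ab}A_{st}|\le(A_{ab}^2+A_{st}^2)/2$. □

In particular, $u$ has a spectral density $f_u\le C\Theta(u)^2$, and $f=|b|^2f_u\le Cw$.

The next lemma is a weighted Marcinkiewicz–Zygmund inequality. Such inequalities are known in approximation theory (cf. [14]), and we include a proof.

LEMMA 2. *If $|c(\lambda)|^2\le w(\lambda)$ a.e., then $\Gamma_c\preceq C\Phi_w$, where $\Phi_w$ has eigenvalues $w_j$.*

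PROOF. For $y\in\mathbb R^n$, let $\phi(\lambda)=\sum_ty_te^{\imath t\lambda}$. Then $y'\Gamma_cy\le(2\pi)^{-1}\int|\phi|^2w$ and $y'\Phi_wy=n^{-1}\sum_j|\phi(\lambda_j)|^2w_j$.

By (12), $1/w$ is an $A_2$ weight. Therefore the Hardy–Littlewood maximal operator $M$ is bounded on $L^2(1/w)$ [17], and so is the conjugate function operator [11]. The latter fact implies that the Fourier projections onto intervals of frequencies are uniformly bounded on $L^2(1/w)$.

Let $\psi$ be the projection of $\phi w$ onto the frequencies $1,\dots,n$. Exact quadrature gives

$$\int|\phi|^2w=\int\phi\bar\psi=\frac{2\pi}n\sum_j\phi(\lambda_j)\overline{\psi(\lambda_j)}\le\Big(\frac{2\pi}n\sum_j|\phi(\lambda_j)|^2w_j\Big)^{1/2}\Big(\frac{2\pi}n\sum_j\frac{|\psi(\lambda_j)|^2}{w_j}\Big)^{1/2}.$$

The polynomial $\psi$ is reproduced by a de la Vallée Poussin kernel bounded by $Cn(1+n|x|)^{-2}$. Hence $|\psi(\lambda_j)|\le CM\psi(x)$ for all $x\in\Lambda_j$. By Jensen's inequality, $1/w_j$ is at most the average of $1/w$ over $\Lambda_j$. Thus

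$$\frac{2\pi}n\sum_j\frac{|\psi(\lambda_j)|^2}{w_j}\le C\int\frac{(M\psi)^2}w\le C\int\frac{|\psi|^2}w\le C\int|\phi|^2w.$$

Substituting and canceling gives $\int|\phi|^2w\le Cy'\Phi_wy$. □

Define $\Delta(c,\tilde c,g)=n^{-1}\sum_k\|T_c'PE_k\Phi_gT_{\tilde c}\|_F^2$. By Lemma 1,

$$\frac1n\sum_{k=1}^m\operatorname{Var}Q_k(g;T_cu,T_{\tilde c}v)\le C\Theta(u)^2\Theta(v)^2\Delta(c,\tilde c,g).\tag{16}$$

LEMMA 3. *Suppose that $|c|^2,|\tilde c|^2\le Cw$. The following hold for all $1\le m\le n$.*

(i) *$\Delta(c,\tilde c,g)\le Cn^{-1}\sum_jg_j^2w_j^2$.*

(ii) *If $\max_j|g_j|w_j\le B$, then for every $L\ge1$,*
$$\Delta(c,\tilde c,g)\le C(B)\min\{\|c\|^2,\ L\|\tilde c\|^2+\eta(L)\},$$
*where $\eta(L)=\sup_nn^{-1}\sum_jw_j1\{w_j>L\}\to0$ as $L\to\infty$.*

PROOF. Put $D=\Phi_g\Gamma_{\tilde c}\Phi_g$, so that $n\Delta=\sum_k\operatorname{tr}(E_kP\Gamma_cPE_kD)$. Since $P$ is a circulant projection, Lemma 2 gives $P\Gamma_cP\preceq C\Phi_w$ and $D\preceq C\Phi_{g^2w}$. By (13),

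$$\operatorname{tr}(E_k\Phi_wE_k\Phi_{g^2w})=\frac1{n^2}\sum_{j,l}g_j^2w_jw_l|H_{n_k}(\lambda_j-\lambda_l)|^2\le C\frac{n_k}n\sum_jg_j^2w_j^2.$$

Summing over $k$ proves (i).

In (ii), the $w_j$ are bounded below, so $\|D\|_{op}\le C(B)$ and $\operatorname{tr}D\le C(B)n\|\tilde c\|^2$. The first bound follows from $n\Delta\le\|D\|_{op}\operatorname{tr}\Gamma_c$. For the second, use $\Phi_w\preceq L\,\mathrm{Id}+\Phi_{w1\{w>L\}}$ to obtain
$$n\Delta\le CL\operatorname{tr}D+C\|D\|_{op}\,n\eta(L).$$
Finally, $\eta(L)\to0$ because $w\in L^s$ for some $s>1$, and $n^{-1}\sum_jw_j^s\le C$ by Jensen's inequality. □

Let $Y$ be a regular sequence with spectral density $f_Y$ and periodogram $I_Y$. Let $p(\lambda)=\sum_h\hat p_he^{-\imath h\lambda}$ be an even $\mathbb R^r$-valued trigonometric polynomial. Define

$$\zeta_t=\tfrac12\sum_h\hat p_h(Y_tY_{t-h}-\mathrm EY_0Y_h),\qquad U_k=\sum_{t\in B_k}\zeta_t.$$

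LEMMA 4. *Under A.1–A.3, for each $\epsilon>0$ there are such $Y$ and $p$ with the following properties, for every sequence $1\le m\le n$:*

(i) $\limsup_n n^{-1}\sum_k\mathrm E\|S_k-\mathrm ES_k-U_k\|^2\le\epsilon$;

(ii) $\limsup_n n^{-1}\sum_{j=1}^N\mathrm E\|G(\lambda_j)I_n(\lambda_j)-p(\lambda_j)I_Y(\lambda_j)\|^2\le\epsilon$;

(iii) $\int_\Pi\|Gf-pf_Y\|^2\le\epsilon$.

*If $u$ is i.i.d., then $Y$ can be taken as a finite moving average of bounded i.i.d. variables within $\epsilon$ of the $u_t$ in $L^4$.*

PROOF. We approximate $G$, $b$ and $u$, in that order.

*Choice of $p$.* The even polynomial $\psi(\lambda)=\prod_i\{1-\cos(\lambda-\omega_i)\}$ satisfies $\psi w\le C$ and $\psi(\lambda_j)w_j\le C$. Let $G^*$ equal $G$ outside small symmetric neighborhoods of the $\omega_i$, and zero inside them. Then $G^*/\psi$ is even and Riemann integrable. Approximate it in $L^2$ by an even trigonometric polynomial $p_0$, and put $p=\psi p_0$. By (14) and the convergence of Riemann sums, both

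$$\limsup_n\frac1n\sum_j\|G_j-p(\lambda_j)\|^2w_j^2\qquad\text{and}\qquad\int\|G-p\|^2w^2\tag{17}$$

can be made arbitrarily small. The two exceptional indices $j=0,n/2$ contribute $O(1/n)$ to the sum. Also, $\|p\|w$ and $\|p(\lambda_j)\|w_j$ are bounded by a constant $C(p)$.

*Choice of the filter.* Let $\bar b=K_L*b$ be a Fejér mean. By Jensen's inequality and (13), $|\bar b|^2\le Cw$ uniformly in $L$. Moreover, $\|b-\bar b\|\to0$ as $L\to\infty$.

*Choice of the noise.* Under A.1(b), put $\bar u=u$. Under A.1(a), truncate $\mathrm E(u_t\mid e_{t-L'},\dots,e_{t+L'})$ to $[-L',L']$ and center the result to obtain $\bar u_t$. This sequence is bounded and finitely dependent, and it is i.i.d. if $u_t=e_t$. Conditioning and truncation are contractions, so $\delta_{\bar u}\le\delta_u$. Also $\|u_0-\bar u_0\|_4\to0$ as $L'\to\infty$. Hence
$$\Theta(u-\bar u)\le2\sum_t\min\{\delta_u(t),\|u_0-\bar u_0\|_4\}\to0.$$

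Let $X^1$ and $Y$ be the results of applying the filter $\bar b$ to $u$ and $\bar u$, respectively.

For (i), write

$$\begin{aligned}Q_k(G;X,X)-Q_k(p;Y,Y)={}&Q_k(G-p;X,X)+Q_k(p;X-X^1,X^1)+Q_k(p;X,X-X^1)\\&+Q_k(p;X^1-Y,X^1)+Q_k(p;Y,X^1-Y),\end{aligned}$$

and apply (16) to each term. The first is small by Lemma 3(i) and (17). With $p$ fixed, the next two are small for $\bar b$ close to $b$, by Lemma 3(ii). The last two contribute at most $C(p)\Theta(u-\bar u)^2$, by Lemma 3(i).

It remains to compare $Q_k(p;Y,Y)$ with $U_k$. We have $(\Phi_pY)_t=\sum_h\hat p_hY_{t-h}$ for all but a bounded number of $t$. The centering term satisfies
$$\mathrm E(\bar Y_n\mathbf 1'E_k\Phi_pY)^2\le\|\bar Y_n\|_4^2\,\|\mathbf 1'E_k\Phi_pY\|_4^2\le Cn_k/n,$$
by Lemma 1. Thus $\sum_k\operatorname{Var}\{Q_k(p;Y,Y)-U_k\}=O(1)$, and (i) follows.

For (ii), Lemma 1 shows that the Fourier transform of $T_cv$ at $\lambda_j$, divided by $\sqrt n$, has squared $L^4$ norm at most $C\Theta(v)^2(K_n*|c|^2)(\lambda_j)$. By (13) and Hölder's inequality, at the frequency $\lambda_j$,

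$$\mathrm EI_n^2\le Cw_j^2,\qquad\mathrm E(I_n-I_{X^1})^2\le Cw_j(K_n*|b-\bar b|^2)(\lambda_j),\qquad\mathrm E(I_{X^1}-I_Y)^2\le C\Theta(u-\bar u)^2w_j^2.$$

Since $n^{-1}\sum_j(K_n*|c|^2)(\lambda_j)=\|c\|^2$, part (ii) follows from (17) and the bound on $\|p(\lambda_j)\|w_j$.

For (iii), first use (17). Next, $p|\bar b|^2\to p|b|^2$ in $L^1$ with a uniform bound, and hence in $L^2$. Finally, $|f_u^{1/2}-f_{\bar u}^{1/2}|\le f_{u-\bar u}^{1/2}\le C\Theta(u-\bar u)$ a.e. □

LEMMA 5. *Let $Y$ be regular and put $V_Y=\sum_h\mathrm E\zeta_0\zeta_h'$.*

(i) *$n^{-1/2}\sum_{t=1}^n\zeta_t\xrightarrow{d}\mathcal N(0,V_Y)$, with convergence of the covariance matrices.*

(ii) *If $m\to\infty$ and $m/n\to0$, then $n^{-1}\sum_kU_kU_k'\xrightarrow{p}V_Y$ and $\max_k\|U_k\|=o_p(\sqrt n)$.*

(iii) *Let $c_1,\dots,c_N$ be nonrandom vectors, depending on $n$, with $\sum_j\|c_j\|^2=O(1)$ and $\max_j\|c_j\|\to0$. Then $\max_j\|c_j\|I_Y(\lambda_j)\xrightarrow{p}0$ and, for $s=0,1$,*

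$$\sum_{j=1}^Nc_jc_j'\big[\{I_Y(\lambda_j)-sf_Y(\lambda_j)\}^2-(2-s)f_Y^2(\lambda_j)\big]\xrightarrow{p}0.$$

PROOF. By the product theorem for cumulants ([4], Theorem 2.3.2), the cumulants of $\zeta$ up to order four are absolutely summable. So the normalized sums in (i) have bounded fourth moments and their covariance matrices converge to $V_Y$. They have a normal limit by regularity, which proves (i).

For (ii), it suffices to treat scalar projections. We have $n^{-1}\sum_k\mathrm EU_k^2\to V_Y$ and

$$\operatorname{Var}\Big(\sum_kU_k^2\Big)=\sum_{k,l}\{\operatorname{cum}(U_k,U_k,U_l,U_l)+2\operatorname{Cov}(U_k,U_l)^2\}\le Cn+Cn^2/m.$$

Also $\sum_k\mathrm EU_k^4\le Cn^2/m$. These bounds give (ii).

For (iii), let $D_j=(2\pi n)^{-1/2}\sum_tY_te^{-\imath t\lambda_j}$. Uniformly in $1\le j,l\le N$, summability of the covariances gives $\mathrm ED_j\bar D_l=f_Y(\lambda_j)1\{j=l\}+o(1)$ and $\mathrm ED_jD_l=o(1)$. Joint cumulants of the $D_j$ and their conjugates of orders $3,\dots,8$ are $O(n^{-1/2})$. Therefore, uniformly in $j\ne l$,

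$$\mathrm E\,I_Y(\lambda_j)^aI_Y(\lambda_l)^{a'}=a!\,a'!\,f_Y(\lambda_j)^af_Y(\lambda_l)^{a'}+o(1),\qquad a+a'\le4.$$

So the sum in (iii) has mean and variance tending to zero, and $\sum_j\|c_j\|^4\mathrm EI_Y^4(\lambda_j)\to0$. □

LEMMA 6. *Under A.1–A.3, $\|\sum_k\mathrm ES_k\|=o(\sqrt n)$ and $\sum_k\|\mathrm ES_k\|^2=o(n)$, uniformly in $1\le m\le n$.*

PROOF. Let $\mu_t(g)=\frac12\mathrm E\{X_t(\Phi_gX)_t\}$. Then

$$\mathrm ES_k=\sum_{t\in B_k}\{\mu_t(G)-\mathcal M\}-\varrho_k,\qquad\varrho_k=\tfrac12\mathrm E(\bar X_n\mathbf 1'E_k\Phi_GX).$$

Since $G_0=0$, we have $\sum_k\varrho_k=0$. It therefore suffices to prove

$$\sum_{t=1}^n|\mu_t(G)-\mathcal M|=o(\sqrt n),\qquad\sum_k\varrho_k^2=o(n).\tag{18}$$

By (13),
$$\Big|\sum_{s=1}^n\mathrm E(X_tX_s)e^{\imath(t-s)\lambda_j}\Big|\le(|H_n|*f)(\lambda_j)\le Cw_j\log n.$$
Hence

$$|\mu_t(g)|\le\frac{C\log n}n\sum_j|g_j|w_j.\tag{19}$$

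For $1\le K\le n$, let $\mathcal K_K$ be a Jackson kernel. This is an even, nonnegative trigonometric polynomial of degree at most $K$, with integral one and $\int|y|\mathcal K_K(y)\,dy\le C/K$. Put $G^K=\mathcal K_K*G$.

We have $|G(\lambda)-G^K(\lambda)|\le\int\mathcal K_K(y)\Omega(\lambda,2|y|)\,dy$, and $\Omega(\lambda_j,\delta)\le\Omega(\lambda,\delta+\pi/n)$ for $\lambda\in\Lambda_j$. So (8), Jensen's inequality and (14) give

$$\int|G-G^K|f\le CK^{-\gamma},\qquad\frac1n\sum_j|G_j-G^K(\lambda_j)|w_j\le C(K^{-\gamma}+n^{\nu-1}).$$

Fix $1<t<n$ and take $K=\min(t-1,n-t)$. Then row $t$ of $\Phi_{G^K}$ involves no wrap-around, so $\mu_t(G^K)=\int_0^\pi G^Kf$ exactly. By (19),
$$|\mu_t(G)-\mathcal M|\le C(K^{-\gamma}+n^{\nu-1})\log n.$$
The terms $t=1$ and $t=n$ are $O(\log n)$. The first sum in (18) is thus $O((n^{1-\gamma}+n^\nu)\log n)=o(\sqrt n)$.

For the second sum, Lemma 2 gives $\operatorname{Var}(X)\preceq C\Phi_w$. Hence $\mathrm E\bar X_n^2\le Cw_0/n$. Using $|H_{n_k}(x)|^2\le\pi n_k/|x|$,

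$$\mathrm E(\mathbf 1'E_k\Phi_GX)^2\le\frac Cn\sum_jG_j^2w_j|H_{n_k}(\lambda_j)|^2\le Cn_k\sum_{j=1}^N\frac{G_j^2w_j}j.$$

So $\sum_k\varrho_k^2\le C\sum_{j=1}^NG_j^2w_jw_0/j$. Applying (12) to $\Lambda_0\cup\dots\cup\Lambda_j$ gives $w_0/j\le Cw_j$. By (14), the terms with $j\le\epsilon n$ then total at most $Cn\epsilon^{1-2\nu}$. The remaining terms total at most $Cw_0/\epsilon=o(n)$. Let $\epsilon\to0$. □

The final lemma is a form of Owen's expansion [20].

LEMMA 7. *Let $y_1,\dots,y_k$ be an array of random vectors, indexed by $n$. Suppose that $s_n=\sum_iy_i=O_p(1)$, $\max_i\|y_i\|\xrightarrow{p}0$ and $\sum_iy_iy_i'\xrightarrow{p}\Sigma$, with $\Sigma$ positive definite. Then $-2\log R(\{y_i\})=s_n'\Sigma^{-1}s_n+o_p(1)$.*

PROOF. Uniformly on bounded sets, the concave function $\phi(t)=\sum_i\log(1+t'y_i)$ equals $t's_n-t'\Sigma t/2+o_p(1)$. With probability tending to one, it therefore has a stationary maximizer $\hat t=O_p(1)$, and $\phi(\hat t)=s_n'\Sigma^{-1}s_n/2+o_p(1)$.

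Stationarity shows that $p_i=\{k(1+\hat t'y_i)\}^{-1}$ is feasible in (3). For any feasible weights, the arithmetic–geometric mean inequality gives $\prod_ikp_i(1+\hat t'y_i)\le1$. Hence $-\log R=\phi(\hat t)$. □

To transfer the hypotheses of Lemma 7 from one array to another, note that with $D=\sum_i\|y_i-\tilde y_i\|^2$,

$$\begin{gathered}\Big\|\sum_i(y_iy_i'-\tilde y_i\tilde y_i')\Big\|_F\le D+2\Big(D\sum_i\|\tilde y_i\|^2\Big)^{1/2},\\ \max_i\|y_i\|\le\max_i\|\tilde y_i\|+D^{1/2}.\end{gathered}\tag{20}$$

PROOF OF THEOREM 1. Apply Lemma 4(i) with $m=1$, so that $S_1=n(J_n-\mathcal M)$. By Lemma 5(i), for each unit vector $v$, all limit points of $\{n\operatorname{Var}(v'J_n)\}^{1/2}$ lie within $\sqrt\epsilon$ of $(v'V_Yv)^{1/2}$. Hence $V$ exists, and $V_Y\to V$ as $\epsilon\to0$. The approximation theorem for weak convergence ([2], Theorem 3.2) and Lemma 6 now give the normal limit.

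For i.i.d. noise, let $\bar\sigma^2$ and $\bar\kappa_4$ be the variance and fourth cumulant of $\bar u_0$. Bartlett's formula ([5], Proposition 7.3.1) gives

$$V_Y=\pi\int_\Pi f_Y^2pp'+\frac{\bar\kappa_4}{\bar\sigma^4}\Big(\int_0^\pi pf_Y\Big)\Big(\int_0^\pi pf_Y\Big)'.$$

Letting $\epsilon\to0$ and using Lemma 4(iii) proves (9).

For (ii), put $y_k=S_k/\sqrt n$ and $\tilde y_k=U_k/\sqrt n$. By Lemmas 4(i) and 6, $\limsup\mathrm ED\le\epsilon$ in (20). Apply Lemma 5(ii) and let $\epsilon\to0$. This gives $\sum_ky_ky_k'\xrightarrow{p}V$ and $\max_k\|y_k\|\xrightarrow{p}0$. By (6), $\sum_ky_k=\sqrt n(J_n-\mathcal M)$. Since $R$ is scale invariant, Lemma 7 completes the proof. □

PROOF OF THEOREM 2. For (i), put
$$y_j=2\pi n^{-1/2}G(\lambda_j)I_n(\lambda_j),\qquad\tilde y_j=2\pi n^{-1/2}p(\lambda_j)I_Y(\lambda_j).$$
Lemma 5(iii) gives $\sum_{j=1}^N\tilde y_j\tilde y_j'\xrightarrow{p}2\pi\int_\Pi f_Y^2pp'$ and $\max_j\|\tilde y_j\|\xrightarrow{p}0$. By Lemma 4(ii)–(iii) and (20), $\sum_{j=1}^Ny_jy_j'\xrightarrow{p}2\pi W$ and $\max_j\|y_j\|\xrightarrow{p}0$. Since $\sum_{j=1}^Ny_j=\sqrt nJ_n$, Lemma 7 yields
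$$\ell_n(\theta_0)=nJ_n'(\pi W)^{-1}J_n+o_p(1).$$
Now apply Theorem 1(i).

For (ii), replace $I_n$ by $I_n-f$ and $I_Y$ by $I_Y-f_Y$. The function $\|Gf-pf_Y\|^2$ is a.e. continuous and is bounded by $C\lambda^{-2\nu}$ on $(0,\pi]$, so its Riemann sums converge. By Lemma 4(iii), we again have $\limsup\mathrm ED\le C\epsilon$. Lemma 5(iii) with $s=1$ now gives $\sum_{j=1}^Ny_jy_j'\xrightarrow{p}\pi W$. By (10), $\sum_{j=1}^Ny_j=\sqrt n(J_n-\mathcal M)+o(1)$, and Lemma 7 applies.

For (iii), the limit is a sum of independent $\chi_1^2$ variables weighted by the eigenvalues of $(\pi W)^{-1}V$. It has the mean and variance of $\chi_r^2$ only if all these eigenvalues equal one. The last assertion follows from (9). □

PROOF OF THEOREM 3. Take $\sigma=1$. Put $x_j=I_n(\lambda_j)/f(\lambda_j)$. Write $\xi_j=n^{-1/2}\sum_{s=1}^n\varepsilon_se^{-\imath s\lambda_j}$ and $x_j^0=|\xi_j|^2$. Note that $\sum_ja_ja_j'=\mathrm{Id}$. We shall show that, for $s=0,1$,

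$$\begin{gathered}\sum_ja_jx_j\xrightarrow{d}\mathcal N(a_*,\mathrm{Id}),\qquad\sum_ja_ja_j'(x_j-s)^2\xrightarrow{p}(2-s)\mathrm{Id},\\ \max_j\|a_j\|x_j\xrightarrow{p}0.\end{gathered}\tag{21}$$

Since $R$ is invariant under nonsingular linear maps, both assertions then follow from Lemma 7, with $y_j=a_jx_j$ and $y_j=a_j(x_j-1)$.

*Step 1: (21) holds for $x_j^0$.* Write
$$x_j^0=\frac1n\sum_{t=1}^n\varepsilon_t^2+z_j,\qquad z_j=\frac1n\sum_{s\ne t}\varepsilon_s\varepsilon_t\cos((s-t)\lambda_j).$$
The first term tends to one in probability and does not depend on $j$.

For a unit vector $v$, we have $\sum_jv'a_jz_j=\sum_{s\ne t}A_{st}\varepsilon_s\varepsilon_t$. Here $A$ is the circulant with eigenvalue $v'a_j/2$ at $\pm j$, $1\le j\le N$, and zero otherwise. Thus $\|A\|_F^2=1/2$ and $\|A\|_{op}\to0$, and the diagonal entries are $O(1/n)$.

Suppose first that $\varepsilon_t$ is bounded. A standardized quadratic form in centered i.i.d. variables with four moments is asymptotically normal if the ratio of the operator norm to the Frobenius norm of its symmetric matrix tends to zero. This result of Bhansali, Giraitis and Kokoszka is stated as Theorem 2.2 in [7]. Applied to the off-diagonal part of $A$, it gives the first part of (21). Lemma 5(iii) gives the other two.

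In general, choose bounded standardized functions $\bar\varepsilon_t$ of $\varepsilon_t$ with $\|\varepsilon_t-\bar\varepsilon_t\|_2\le\epsilon$, and define $\bar z_j$ accordingly. The variables $\varepsilon_s\varepsilon_t-\bar\varepsilon_s\bar\varepsilon_t$, $s<t$, are centered and uncorrelated, with $L^2$ norm at most $2\epsilon$. Hence

$$\mathrm E\Big\|\sum_ja_j(z_j-\bar z_j)\Big\|^2\le C\epsilon^2,\qquad\mathrm E\sum_j\|a_j\|^2(z_j-\bar z_j)^2\le C\epsilon^2.$$

Letting $\epsilon\to0$ and using (20) completes Step 1.

*Step 2: the remainder.* The coefficient of $\varepsilon_s$ in $d_n(\lambda_j)$ is $e^{-\imath s\lambda_j}\sum_{k=1-s}^{n-s}b_ke^{-\imath k\lambda_j}$. For $1\le s\le n$, the inner sum is $b(\lambda_j)$ minus two tails. For other $s$, it is a difference of two tails. By (11), $x_j=|\xi_j+R_j|^2$, where $R_j=\sum_s\phi_{js}\varepsilon_s$ and

$$|\phi_{js}|\le Cn^{-1/2}(1+k_s\lambda_j)^{-\rho},\qquad k_s=\min(|s|,|n+1-s|).$$

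Since $1/2<\rho<1$, it follows that

$$\sum_{s\in\mathbb Z}|\phi_{js}|^2\le C/j,\qquad\sum_{s=1}^n|\phi_{js}|\le Cn^{1/2}j^{-\rho}.\tag{22}$$

Also $\eta_n\equiv\sum_j\|a_j\|j^{-\rho}\to0$, because for every $J$,
$$\eta_n\le J\max_j\|a_j\|+\Big(r\sum_{j>J}j^{-2\rho}\Big)^{1/2}.$$

We have $x_j-x_j^0=|R_j|^2+2\operatorname{Re}(\bar\xi_jR_j)$, and $\mathrm E\sum_j\|a_j\||R_j|^2\le C\eta_n$. For the cross term,

$$\sum_jv'a_j\bar\xi_jR_j=\sum_{s=1}^n\sum_{t\in\mathbb Z}\tilde A_{st}\varepsilon_s\varepsilon_t,\qquad\tilde A_{st}=n^{-1/2}\sum_jv'a_je^{\imath s\lambda_j}\phi_{jt}.$$

Orthogonality of the Fourier vectors and (22) give $\|\tilde A\|_F^2\le C\sum_j\|a_j\|^2/j\le C\eta_n$. Also $\sum_s|\tilde A_{ss}|\le C\eta_n$. So the off-diagonal part tends to zero in $L^2$, and the diagonal part tends to zero in $L^1$. Therefore $\sum_ja_j(x_j-x_j^0)\xrightarrow{p}0$.

By (20), it remains to show that $\sum_j\|a_j\|^2(x_j-x_j^0)^2\xrightarrow{p}0$. By Step 1 and the Cauchy–Schwarz inequality, it is enough that $\sum_j\|a_j\|^2|R_j|^4\xrightarrow{p}0$.

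Split $|R_j|^2$ into $\Xi_j=\sum_s|\phi_{js}|^2\varepsilon_s^2$ and an off-diagonal part. The latter has second moment at most $C/j^2$, so its contribution is negligible. Next,
$$\max_j\Xi_j\le Cn^{-1}\sum_s(1+k_s\lambda_1)^{-2\rho}\varepsilon_s^2,$$
and the right-hand side has bounded mean. Hence

$$\sum_j\|a_j\|^2\Xi_j^2\le\Big(\max_j\Xi_j\Big)\sum_j\|a_j\|^2\Xi_j=O_p(1)\,O_p(\eta_n)=o_p(1).$$

This proves (21). □

PROOF OF COROLLARY 1. On $(0,\pi]$ we have $|b(\lambda)|\asymp\lambda^{-d}$ and $|df/d\lambda|\le C\lambda^{-2d-1}$. If $d=0$, the $b_k$ decay geometrically and (11) is clear.

If $d>0$, then $b_k=O(|k|^{d-1})$ and $b_k-b_{k+1}=O(|k|^{d-2})$. For $K\lambda\ge1$, summation by parts bounds the tails by $CK^{d-1}/\lambda$. For $K\lambda<1$, splitting the sums at $|k|=1/\lambda$ bounds them by $C\lambda^{-d}$. So (11) holds with $\rho=1-d$.

In case (i), $W_n/n\to W/(4\pi)$ and $\max_j\|G(\lambda_j)\|f(\lambda_j)=O(n^\nu)$. Thus $\max_j\|a_j\|\to0$. On $\Lambda_j$ we have $|f(\lambda)-f(\lambda_j)|\le Cf(\lambda_j)/j$. Comparing sum and integral cell by cell, and bounding the two end intervals directly, gives

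$$\Big\|\frac{2\pi}n\sum_jG(\lambda_j)f(\lambda_j)-\int_0^\pi Gf\Big\|\le C\tau(2\pi/n)+Cn^{\nu-1}\log n=o(n^{-1/2}).$$

Hence $\sum_ja_j\to0$, and Theorem 3 applies.

In case (ii), the components of $G$ are linearly independent, so the range $d<1/4$ follows from (i). Let $d=1/4$. For a unit vector $v$, put $g=v'G$ and $g_0=g(0)$. Uniformly in $v$, $g=g_0+O(\lambda^2)$ and $dg/d\lambda=O(\lambda)$.

Linear independence and $\inf f>0$ give $v'W_nv\ge cn$ for some $c>0$. The bounds $g^2\ge g_0^2/2-C\lambda^4$ and $f^2\ge c/\lambda$ give $v'W_nv\ge cg_0^2n\log n-Cn$. Combining these, with a smaller $c$,

$$v'W_nv\ge cn(1+g_0^2\log n).$$

On the other hand, $|gf|\le C(|g_0|\lambda^{-1/2}+1)$ and $|d(gf)/d\lambda|\le C(|g_0|\lambda^{-3/2}+1)$. Since $\int_0^\pi gf=0$,

$$\max_j|g(\lambda_j)f(\lambda_j)|+\Big|\sum_jg(\lambda_j)f(\lambda_j)\Big|\le C(|g_0|\sqrt n+1).$$

Finally, $\|W_n^{-1/2}x\|=\sup_v|v'x|/(v'W_nv)^{1/2}$. Therefore $\max_j\|a_j\|$ and $\|\sum_ja_j\|$ are both $O((\log n)^{-1/2})$, and Theorem 3 applies. □
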